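\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The number of real zeros of Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the zeros of the Poincar\'e series $P_{k,m}$ for $\mathrm{SL}(2,\ZZ)$ on the three geodesic segments where the $j$-invariant is real.
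For $m\sim\alpha k$ we find, for every $\alpha>0$, the exact proportion of zeros on each segment and the limiting distribution of all the zeros.
This proves that Kimmel's explicit lower bounds are sharp.
The asymptotic formula persists for all $k\ll m\le k^{7/5-\varepsilon}$ and for almost all $m\le k^{3/2-\varepsilon}$.
On the two vertical segments the exponent $3/2$ cannot be increased.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Zeros of modular forms}
By the valence formula, a nonzero modular form of even weight $k$ for $\mathrm{SL}(2,\ZZ)$ has $k/12$ zeros in the standard fundamental domain $\cF$ and at the cusp, if zeros at $i$ and at $\rho=e^{\pi i/3}$ are given the weights $\frac12$ and $\frac13$.
A zero is called \emph{real} if it belongs to one of
\[
\cA=\{e^{i\theta}:\tfrac\pi3\le\theta\le\tfrac\pi2\},\qquad
\cL_\rho=\{\tfrac12+it:t\ge\tfrac{\sqrt3}2\},\qquad
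\cL_i=\{it:t\ge1\}.
\]
F.~K.~C. Rankin and Swinnerton-Dyer \cite{RS} placed all zeros of the Eisenstein series on $\cA$.
The zeros of Hecke cusp forms instead equidistribute, by the work of Rudnick \cite{Ru} and of Holowinsky and Soundararajan \cite{HS}.
Their real zeros were studied by Ghosh and Sarnak \cite{GS}.

Our subject is the Poincar\'e series
\[
P_{k,m}(z)=\sum_v\sigma_v(z),\qquad \sigma_v(z)=\frac{e^{2\pi im\gamma_vz}}{(cz+d)^k}.
\]
Here $v=(c,d)$ runs over $(0,1)$ and the coprime pairs with $c>0$, and $\gamma_v\in\mathrm{SL}(2,\ZZ)$ has bottom row $v$.
R.~A. Rankin \cite{Ra} found $k/12-m+O(1)$ of its zeros on $\cA$ when $m<k/12$.

Kimmel \cite{K1} treated the regime $m\sim\alpha k$.
He proved that $\cL_\rho$ always carries a positive proportion of the zeros, and that $\cL_i$ does when $\alpha>\frac{\log2}{2\pi}$.
For $\alpha\le\frac{\sqrt3\log3}{4\pi}$ his lower bound on $\cL_\rho$ is explicit, and he conjectured that it is sharp.
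He proved this, and located the non-real zeros, for $\alpha<\frac1{4\pi}$.
In \cite{K2} he showed that the zeros equidistribute when $m/k\to\infty$ and $m\ll k^{3/2-\varepsilon}$, so that only $o(k)$ of them are real in that range.

\subsection{Main results}
For $z=x+iy$ put $Q_v(z)=|cz+d|^2/y$.
If $\alpha=m/k$, then
\[
|\sigma_v(z)|=y^{-k/2}\exp\Big(-\frac k2\Big(\log Q_v(z)+\frac{4\pi\alpha}{Q_v(z)}\Big)\Big).
\]
Given $\alpha>0$, we therefore call $v$ \emph{dominant} at $z$ if it minimizes $\log Q_v+4\pi\alpha/Q_v$.

The map $z\mapsto1/(1-z)$ identifies $\cA$ with $\{\frac12+it:\frac12\le t\le\frac{\sqrt3}2\}$.
So each $\cS\in\{\cA,\cL_\rho,\cL_i\}$ is a part of a half-line $x_0+it$, $t\ge\frac12$, where $x_0\in\{0,\frac12\}$.
On this line $Q_v=c^2t+b^2/t$, with $b=d+cx_0$.
Define
\begin{equation}\label{def-P}
\omega_v=\Big|1-\frac{4\pi\alpha}{Q_v}\Big|\frac{|bc|}{Q_v},
\qquad
P_\cS(\alpha)=\frac{12}\pi\int_\cS\omega\,\frac{dt}t,
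\end{equation}
where $\omega$ is the value of $\omega_v$ for a dominant $v$.
Outside a discrete set of $t$ this value does not depend on the choice.
We abbreviate $P_{\cL_\rho}$ and $P_{\cL_i}$ to $P_\rho$ and $P_i$.
Let $N_\cS(k,m)$ be the number of zeros of $P_{k,m}$ on $\cS$, counted with multiplicity.

\begin{theorem}\label{thm-main}
Fix $\alpha_0,\varepsilon>0$. There is $\eta>0$ such that, for large $k$ and each $\cS\in\{\cA,\cL_\rho,\cL_i\}$,
\begin{equation}\label{eq-main}
N_\cS(k,m)=P_\cS\Big(\frac mk\Big)\frac k{12}+O\Big(\frac{k^{2-\eta}}m\Big)
\end{equation}
holds
\begin{enumerate}
\item[(a)] for every $m$ with $\alpha_0k\le m\le k^{7/5-\varepsilon}$;
\item[(b)] for all but $O(Mk^{-\eta})$ integers $m\in(M,2M]$, if $\alpha_0k\le M\le k^{3/2-\varepsilon}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-prop}
The functions $P_\cS$ are continuous. Thus $N_\cS(k,m)=P_\cS(\alpha)\frac k{12}+o(k)$ whenever $m\sim\alpha k$ with $\alpha>0$. Moreover:
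\begin{enumerate}
\item[(a)] $P_\rho(\alpha)>0$ for all $\alpha$, and for $\alpha\le\frac{\sqrt3\log3}{4\pi}$ it equals the explicit constant of \cite{K1}.
\item[(b)] $P_i(\alpha)=0$ if and only if $\alpha\le\frac{\log2}{2\pi}$.
\item[(c)] $P_\cA(\alpha)=0$ if and only if $\frac{\log2}{2\pi}\le\alpha\le\frac{5\log(5/2)}{6\pi}$.
\item[(d)] $\alpha^{-1-o(1)}\le P_\cS(\alpha)\le\alpha^{-3/4+o(1)}$ as $\alpha\to\infty$. The mean of $P_\cS(m/k)$ over $M<m\le2M$ is $(M/k)^{-1+o(1)}$ as $M/k\to\infty$.
\end{enumerate}
\end{theorem}

Part (a) proves Kimmel's conjecture, and part (b) shows that his threshold for $\cL_i$ is exact.
By (d), the error in \eqref{eq-main} is smaller than the main term by a power of $k$ once $m/k$ is large, and the main term is typically $k^{2+o(1)}/m$.
Beyond $k^{3/2}$ there are more real zeros than that.

\begin{theorem}\label{thm-sharp}
For every $\varepsilon>0$ there is $\eta>0$ such that, for large $k$ and all $k^{3/2+\varepsilon}\le m\le k^{2-\varepsilon}$, each of $\cL_\rho$ and $\cL_i$ contains at least $k^{2+\eta}/m$ zeros of $P_{k,m}$.
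\end{theorem}

Together with Theorem~\ref{thm-prop}(d), this shows that \eqref{eq-main} fails on both vertical segments for almost all $m$ in this range.

Finally we describe all the zeros when $m\sim\alpha k$.
Let $\mathcal G_\alpha\subset\HH$ be the set of points with more than one dominant pair.
It is a locally finite union of analytic arcs, invariant under $\mathrm{SL}(2,\ZZ)$.
Put $\kappa_v=(c\bar z+d)/(cz+d)$.
On an arc that separates a region where $v$ is dominant from one where $w$ is dominant, set
\begin{equation}\label{def-mu}
d\mu_\alpha=\frac3\pi\Big|\Big(1-\frac{4\pi\alpha}{Q_v}\Big)\kappa_v-\Big(1-\frac{4\pi\alpha}{Q_w}\Big)\kappa_w\Big|\frac{|dz|}y.
\end{equation}

\begin{theorem}\label{thm-all}
Let $m\sim\alpha k$ with $\alpha>0$.
Then $\mu_\alpha$ has support $\mathcal G_\alpha$ and defines a probability measure on $\mathrm{SL}(2,\ZZ)\backslash\HH$, and the zeros of $P_{k,m}$ equidistribute with respect to it.
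A compact set disjoint from $\mathcal G_\alpha$ contains no zeros for large $k$.
The limiting proportion of non-real zeros is positive, except for $\alpha=\frac1{2\pi\sqrt3}$, where it is zero.
\end{theorem}

\begin{remark}
The idea of approximating $P_{k,m}$ by its dominant terms is taken from \cite{RS,K1}.
Kimmel notes that his treatment of the non-real zeros can be carried to larger $\alpha$.
Our short proof of Theorem~\ref{thm-all} uses potential theory, as in \cite{Ru} and in Sokal's proof of the Beraha--Kahane--Weiss theorem \cite{So}.
Most of the work lies in Theorem~\ref{thm-main}, where the number of competing terms grows like a power of $k$.
We do not know whether the exceptional set in part (b) can be removed.
\end{remark}

\section{Notations and preliminaries}

\subsection{Notations}
Until the end of Section~\ref{sec-count} we assume that $k$ is large and $\alpha_0k\le m\le2k^{3/2-\varepsilon}$.
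Implied constants may depend on $\alpha_0$ and $\varepsilon$.
Put
\[
L=4\pi m/k,\qquad \lambda=L/\sqrt k\ll k^{-\varepsilon},\qquad \Phi(u)=\tfrac12(u+e^{-u}-1).
\]
The function $\Phi$ is convex, $\Phi(u)=u^2/4+O(u^3)$ near $0$, and $\Phi(-u)\ge\Phi(u)$ for $u\ge0$.
We write
\[
u_v=\log(Q_v/L),\quad g_v=\Phi(u_v),\quad g=\min_vg_v,\quad F_v=(eLy)^{k/2}\sigma_v,\quad F=\sum_vF_v.
\]
Here $u_v$ is the signed hyperbolic distance to the horocycle $Q_v=L$, so it is $1$-Lipschitz.
Direct computation gives
\begin{equation}\label{eq-logder}
|F_v|=e^{-kg_v},\qquad
y\,\frac{\sigma_v'}{\sigma_v}=\frac{ik}2\Big(1-\Big(1-\frac L{Q_v}\Big)\kappa_v\Big).
\end{equation}
There are $O(1+Y)$ pairs with $Q_v(z)\le Y$, uniformly in $z$, as one sees by moving $z$ into $\cF$.
Since $e^{-4g_v}\ll\min(1,L^2/Q_v^2)$, it follows that $\sum_ve^{-4g_v}\ll L$. Hence
\begin{equation}\label{eq-tail}
\sum_{v:\,g_v(z)\ge\gamma}|F_v(z)|\ll Le^{-(k-4)\gamma}\qquad(\gamma\ge0).
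\end{equation}

Near the line $x=x_0$ we use the coordinate $\zeta=s+i\xi$ given by $z=x_0+ie^\zeta$, and we put $t=e^s$.
Functions of $s$ or of $t$ are always evaluated on the line. Set
\[
\delta(s)=\min_v|u_v(s)|,\qquad n(s,r)=\#\{v:|u_v(s)|\le r\}.
\]
Note that $\omega\ll\delta$ as long as $\delta\ll1$.

The functions $f_v(\zeta)=(eL)^{k/2}e^{k\zeta/2}\sigma_v(z)$ and $f=\sum_vf_v$ are holomorphic, and $|f_v|=|F_v|(\cos\xi)^{-k/2}$.
Let $v^*$ be the pair obtained from $v$ by $b\mapsto-b$, with $(0,1)^*=(0,1)$.
Then $f_{v^*}(\zeta)=\overline{f_v(\bar\zeta)}$, so $f$ is real for real $\zeta$.
Put $\tilde\omega_v=(1-L/Q_v)bc/Q_v$, so that $\omega_v=|\tilde\omega_v|$.
For real $\zeta$ we have
\begin{equation}\label{eq-phase}
f_v'/f_v=\tfrac k2(1-L/Q_v)\kappa_v,\qquad \Im(f_v'/f_v)=-k\tilde\omega_v.
\end{equation}
Also $Q_v(s+i\xi)=(Q_v(s)-2bc\sin\xi)/\cos\xi$. If $u_v(s)\ll1$ and $|\xi|\le\frac12$, this gives
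\begin{equation}\label{eq-expand}
k^{-1}\log|f_v(s+i\xi)|=-g_v(s)+\xi\tilde\omega_v(s)+O(\xi^2).
\end{equation}
For a set $I$ of values of $s$, the number of zeros of $f$ in $I$ is denoted by $N(I)$.

\begin{lemma}\label{lem-ties}
If $w\ne v,v^*$, then $g_v-g_w$ is not constant on the line.
If moreover the entries of $v,w$ are $O(L)$, then the set of $\frac14\le t\ll L$ with $|g_v-g_w|\le\tau$ has measure $\ll L^{O(1)}\tau^{1/7}$.
\end{lemma}

\begin{proof}
Let $q_v=c^2t^2+b^2$ and $q_w=c'^2t^2+b'^2$.
Then $2\frac d{dt}(g_v-g_w)=R(t)/(q_vq_w)^2$, where $R$ is a polynomial of degree at most $6$ with odd part $2t(c^2b'^2-c'^2b^2)q_vq_w$.
So $R$ has a coefficient of size $\gg1$.
The set in question is a union of $O(1)$ intervals $J$ on which $g_v-g_w$ is monotone.
For each of them, $L^{-O(1)}|J|^7\ll\int_J|R|\ll L^{O(1)}\tau$.
\end{proof}

\begin{lemma}\label{lem-jensen}
Suppose that $|F(z_1)|\ge e^{-B}$ with $B\ge0$, and let $0<r\ll1$.
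On any vertical line, the number of zeros of $P_{k,m}$ within hyperbolic distance $r$ of $z_1$ is
\[
\ll\frac{B+kr^2+\log k}{1+r\Im z_1}.
\]
\end{lemma}

\begin{proof}
In the coordinate $w=(z-z_1)/(z-\bar z_1)$, the function $(1-|w|^2)^{-k/2}|F|$ is the modulus of a holomorphic function.
By \eqref{eq-tail}, $|F|\ll L$.
Jensen's formula now gives $O(B+kr^2+\log k)$ zeros within distance $2r$ of $z_1$.
A zero within distance $r$ has $\gg1+r\Im z_1$ integer translates among them.
\end{proof}

\subsection{Main lemma}
We need to limit the cancellation among terms of similar size.
The use of Wronskians for such purposes is classical; see for instance \cite{VP}.

\begin{lemma}\label{lem-main}
Let $v_1,\dots,v_n$ be distinct pairs with entries at most $k$ in absolute value, where $n\le k$.
Let $|z_0|\le k$ and $\Im z_0\ge\frac1{10}$.
Then for any complex numbers $a_j$,
\[
\max_{|z-z_0|\le k^{-3}}\Big|\sum_ja_j\sigma_{v_j}(z)\Big|\ge k^{-O(n^2)}\max_j|a_j\sigma_{v_j}(z_0)|.
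\]
\end{lemma}

\begin{proof}
Write $\sigma_j=\sigma_{v_j}$ and $H=\sum a_j\sigma_j$, and let $j=n$ give the maximum on the right. We have
\[
\varphi_j:=\frac{\sigma_j'}{\sigma_j}=\frac{2\pi im}{(c_jz+d_j)^2}-\frac{kc_j}{c_jz+d_j}.
\]
The only singularity of $\sigma_j$ on the Riemann sphere is an essential one at $-d_j/c_j$, so the $\sigma_j$ are linearly independent.
Let $D_j=W(\sigma_1,\dots,\sigma_j,\cdot)/W(\sigma_1,\dots,\sigma_j)$ be the monic operator of order $j$ that annihilates $\sigma_1,\dots,\sigma_j$.
For $l>j$ write $D_j\sigma_l=R_{j,l}\sigma_l$.
Each $\sigma_j^{(p)}/\sigma_j$ is a polynomial of degree at most $2p$ in $1/(c_jz+d_j)$.
Hence $R_{j,l}$ is a nonzero rational function with $O(n^2)$ zeros and poles.
We have $D_j=(\partial-h_j)D_{j-1}$ with $h_j=\varphi_j+R_{j-1,j}'/R_{j-1,j}$, and therefore
\begin{equation}\label{eq-rec}
\frac{R_{j,n}}{R_{j-1,n}}=\varphi_n-\varphi_j+\frac{R_{j-1,n}'}{R_{j-1,n}}-\frac{R_{j-1,j}'}{R_{j-1,j}}\qquad(1\le j<n).
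\end{equation}

Let $\Sigma$ consist of the finite zeros and poles of all $R_{j-1,j}$ and $R_{j,n}$, and of the finite points $-d_j/c_j$.
It has $O(k^3)$ elements.
By comparing areas, every annulus $r<|z-p|<2r$ contains a point $z_1$ at distance at least $rk^{-2}$ from $\Sigma$.
At $z_1$ the last two terms of \eqref{eq-rec} are $O(k^4/r)$.

If $c_n\ne0$, take $p=-d_n/c_n$ and $r=k^{-8}$. Then $|\varphi_n(z_1)|\gg k^{14}$, while $\varphi_j(z_1)\ll k^4$ for $j<n$.
If $c_n=0$, take $p=0$ and $r=k^8$. Then $|\varphi_n|=2\pi m$, while $\varphi_j(z_1)\ll k^{-7}$.
In both cases every ratio \eqref{eq-rec} has modulus at least $1$ at $z_1$. So $|R_{n-1,n}(z_1)|\ge1$.

Now choose $z_2$ with $|z_2-z_0|\le k^{-3}/2$, at distance at least $k^{-6}$ from $\Sigma$.
For $p\in\Sigma$ the ratio $|z_2-p|/|z_1-p|$ lies between $k^{-20}$ and $k^{20}$.
Hence $|R_{n-1,n}(z_2)|\ge k^{-O(n^2)}$.
On the disc $|z-z_2|\le k^{-6}/2$ we have $h_j\ll k^8$.
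Applying Cauchy's estimate $n-1$ times gives
\[
|a_nR_{n-1,n}(z_2)\sigma_n(z_2)|=|D_{n-1}H(z_2)|\le k^{O(n)}\max_{|z-z_0|\le k^{-3}}|H(z)|.
\]
Finally $|\sigma_n(z_2)|\asymp|\sigma_n(z_0)|$, because $\varphi_n\ll k^2$ near $z_0$.
\end{proof}

\section{Zeros in a short segment}

\subsection{Sketch of proof}
The integral of $\log|f(s+i\xi)|$ against a cutoff in $s$ is an almost convex function of $\xi$, and the jump of its derivative at $0$ counts the real zeros.
We bound the integral from above at $\xi\neq0$ by the triangle inequality, and from below at $\xi=0$ by Lemma~\ref{lem-main}.
This gives an upper bound for the number of real zeros.
For the lower bound we write $f=2\Re G$, where $G$ collects the terms that rotate in one direction, and apply the same argument to $G$.

\subsection{The local count}
Fix a power of two $K_0\ge1$, to be chosen in Section~\ref{sec-count}.
Then fix $K\ge2$ such that $\Phi((K-1)r)\ge\Phi(-2r)+2r^2$ for $0<r\le K_0$.
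We call $r\in2^\ZZ$ \emph{admissible} at $s_0$ if
\[
\delta(s_0)\le r\le K_0\qquad\text{and}\qquad n(s_0,Kr)\le r\sqrt k/\log k.
\]
This forces $r\ge\log k/\sqrt k$.
The least admissible $r$ is of \emph{type I} if $\delta(s_0)>r/2$.
Otherwise it is of \emph{type II}, and then $n(s_0,Kr)>r\sqrt k/(2\log k)$ by minimality.

\begin{proposition}\label{prop-local}
Let $\frac12\le e^{s_0}\ll L$, let $r$ be the least admissible number at $s_0$, and put $n=n(s_0,Kr)$ and $r'=r/(20K_0)$.
For every interval $I\subset[s_0,s_0+r']$,
\[
N(I)-\frac k\pi\int_I\omega\,ds\ll r\sqrt k\,n\log k+r\min\big(kr^{3/2},\,L^Ak^{13/14}\big),
\]
where $A\ge1$ is an absolute constant. For type II the second term may be omitted.
\end{proposition}

\begin{proof}
Let $\cV=\{v:|u_v(s_0)|\le Kr\}$. The entries of these pairs are $O(L)$.
Write $f=\sum_{v\in\cV}f_v+E$.
The disc $|\zeta-s_0|\le4r'$ lies within hyperbolic distance $r/4$ of its centre.
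On it we have $g\le\Phi(-2r)$, while $g_v\ge\Phi(-2r)+2r^2$ for $v\notin\cV$.
As $kr^2\ge\log^2k$, \eqref{eq-tail} gives
\[
|E|\le e^{-kr^2}\max_v|f_v|.
\]
Since $n^2\log k=o(kr^2)$, this is negligible next to the lower bound of Lemma~\ref{lem-main}.

In particular $|F|\ge e^{-O(kr^2)}$ at some point within $O(k^{-3})$ of $s_0$.
So $N(I)\ll kr^2$ by Lemma~\ref{lem-jensen}, and also $k\int_I\omega\,ds\ll kr^2$.
For type II we have $kr^2\ll r\sqrt k\,n\log k$, which proves the claim in that case.

Assume now that $r$ is of type I. Put $I'=[s_0-2r',s_0+2r']$ and $\tau=n/\sqrt k\le r/\log k$.
For $v\in\cV$ we have $|u_v|\asymp r$ on $I'$.
Thus $\tilde\omega_v$ has constant sign there, and $\omega_v,g_v'\ll r$. Define
\[
\Delta(s)=\max\big\{|\omega_v-\omega|:\ v\in\cV,\ g_v-g\le\tau|\omega_v-\omega|\big\},
\]
so that
\begin{equation}\label{eq-Delta}
-g_v\pm\tau\omega_v\le-g\pm\tau\omega+\tau\Delta\qquad(v\in\cV).
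\end{equation}
Let $G=\sum_{v\in\cV}a_vf_v+E/2$, where $a_v$ is $1$, $\frac12$ or $0$ according as $\tilde\omega_v$ is positive, zero or negative.
Then $f=2\Re G$ on $I'$.
After adding an arbitrarily small imaginary constant, we may assume that $G$ has no zero on $I'$.
Below, $H$ is either $f$ or $G$.

\smallskip
\emph{Step 1: the size of $H$.}
Let $s\in I'$ and $|\xi|\le\tau$.
By \eqref{eq-expand}, $\log|H|+kg(s)\le O(\log k+kr|\xi|)$ on the disc of radius $10/k$ about $s+i\xi$.
Some pair that is dominant at $s$ has coefficient at least $\frac12$ in $H$.
So by Lemma~\ref{lem-main}, $\log|H|+kg(s)\ge-O(n^2\log k+kr|\xi|)$ at a point within $O(k^{-3})$ of $s+i\xi$.
If $\phi\le0$ is subharmonic on $|w|<4$, the Riesz representation shows that the integral of $|\phi|$ over any segment in $|w|\le1$ is $O(|\phi(0)|)$.
After rescaling we obtain
\begin{equation}\label{eq-L1}
\int_J\big|\log|H(s+i\xi)|+kg(s)\big|\,ds\ll|J|\,(n^2\log k+kr|\xi|)
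\end{equation}
for all intervals $J\subset I'$ of length at least $1/k$.

\smallskip
\emph{Step 2: convexity.}
Let $\chi$ be a smooth function supported in $I'$ that rises from $0$ to $1$ on an interval of length $\tau$, stays constant, and falls to $0$ on an interval of length $\tau$, with $\chi''\ll\tau^{-2}$.
Put $M_H(\xi)=\int\chi(s)\log|H(s+i\xi)|\,ds$. As distributions,
\[
M_H''=2\pi\sum_{H(\zeta)=0}\chi(\Re\zeta)\,\mathrm{Dirac}_{\Im\zeta}-\int\chi''(s)\log|H(s+i\xi)|\,ds.
\]
On each of the two short intervals, $\chi''$ has integral zero and $g$ varies by $O(r\tau)$.
Since $n^2\log k\le kr\tau$, \eqref{eq-L1} shows that the last integral is $O(kr)$ for $|\xi|\le\tau$.
As $M_f$ is even, we conclude that
\begin{align*}
\pi\sum_{s\text{ real},\,f(s)=0}\chi(s)&\le\frac{M_f(\tau)-M_f(0)}\tau+O(kr\tau),\\
M_G'(0)&\ge\frac{M_G(0)-M_G(-\tau)}\tau-O(kr\tau).
\end{align*}
By \eqref{eq-L1}, $M_H(0)\ge-k\int\chi g-O(rn^2\log k)$.
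By \eqref{eq-expand} and \eqref{eq-Delta}, $M_f(\tau)$ and $M_G(-\tau)$ are at most
\[
k\int\chi\,(-g\pm\tau\omega+\tau\Delta)\,ds+O(r\log k+rk\tau^2),
\]
with the plus sign for $f$ and the minus sign for $G$.

Write $G=|G|e^{-i\theta}$ on $I'$. The Cauchy--Riemann equations give $M_G'(0)=\int\chi\theta'$.
On each interval $\{\chi>a\}$, $0<a<1$, the function $f=2|G|\cos\theta$ has at least $\frac1\pi\int_{\chi>a}\theta'-1$ zeros.
Integrating over $a$ shows that the sum of $\chi$ over the real zeros of $f$ is at least $M_G'(0)/\pi-1$.

We apply the upper bound to a majorant $\chi$ of the indicator function of $I$, and the lower bound to a minorant. If $|I|\le2\tau$ we use $N(I)\ge0$ as the lower bound. The result is
\begin{equation}\label{eq-step2}
N(I)-\frac k\pi\int_I\omega\,ds\ll r\sqrt k\,n\log k+k\int_{I'}\Delta\,ds.
\end{equation}

\smallskip
\emph{Step 3: the integral of $\Delta$.}
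We have $\Delta\ll r$. Also $\Delta=0$ unless $g_v-g_w\ll\tau$ for some $v,w\in\cV$ with $w\ne v,v^*$.
Since $n\ll L$, Lemma~\ref{lem-ties} gives $k\int_{I'}\Delta\ll rL^Ak^{13/14}$.
In view of \eqref{eq-step2}, it remains to prove
\begin{equation}\label{eq-geom}
\int_{I'}\Delta\,ds\ll r\tau\log k+r^{5/2}.
\end{equation}

For $v\in\cV$ put $U_v=2\sqrt{g_v}$, and $U=\min_vU_v$.
Let $\beta_v$ and $p_v$ be the values of $|u_v|'$ and $2|bc|/Q_v$ at $s_0$.
Then $\beta_v^2+p_v^2=1$, and on $I'$
\[
U_v\asymp r,\qquad U_v'=\beta_v+O(r),\qquad U_v''\ll1,\qquad\omega_v=\tfrac12U_vp_v+O(r^2).
\]
So for a suitable constant $K_1$ the function $B(s)=U'(s)-K_1(s-s_0)$ is decreasing.
For almost all $s$ we have $B(s)=\beta_w+O(r)$, where $w$ is dominant at $s$.

We may ignore those $s$ with $\Delta(s)\le K_2r^{3/2}$, where $K_2$ is a large constant.
For any other $s$, let $v$ attain $\Delta(s)$, let $w$ be dominant, and put $D=|p_v-p_w|$.
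Then $U_v-U\ll\tau\Delta/r=o(\Delta)$.
The formula for $\omega_v$ now gives $\Delta\ll rD$, and hence
\[
D\gg K_2\sqrt r,\qquad U_v(s)-U(s)\ll\tau D.
\]
Choose $p\in2^\ZZ$ with $p/2<\max(p_v,p_w)\le p$. Then
\[
|\beta_v-\beta_w|\ge\tfrac12|p_v^2-p_w^2|\ge pD/4,\qquad pD\ge D^2\gg K_2^2r.
\]
Let $l=K_3\tau/p$, with $K_3$ large, and suppose that $s\pm l\in I'$. If $\beta_v<\beta_w$, then
\[
U(s+l)-U(s)\le U_v(s+l)-U(s)\le l\,(\beta_w-pD/8),
\]
and so $B(s+l)\le B(s)-pD/10$.
If $\beta_v>\beta_w$, we get $B(s-l)\ge B(s)+pD/10$ in the same way.

Since $1-|\beta_w|\le p^2$, every number within $pD/10$ of $B(s)$ lies in $E_p=\{a:|1-|a||\le2p^2\}$.
Let $B_p(s)$ be the measure of $E_p\cap(-\infty,B(s)]$.
This function is decreasing, with total variation $O(p^2)$, and we have shown that
\[
pD\ll B_p(s-l)-B_p(s+l).
\]
So the integral of $D$ over all such $s$ with a given $p$ is $\ll lp^2/p\ll\tau$.
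The points within $l$ of the ends of $I'$ also contribute $O(lp)=O(\tau)$, because $D\le p$.
There are $O(\log k)$ values of $p$, and $\Delta\ll rD$. This proves \eqref{eq-geom}.
\end{proof}

\section{Zeros on \texorpdfstring{$\cA$, $\cL_\rho$ and $\cL_i$}{the three segments}}\label{sec-count}

\subsection{Sketch of proof}
Above height $L$ one or two terms control the series, and we count directly.
Below it we sum Proposition~\ref{prop-local}, which calls for bounds on lattice points in thin annuli $|Q_v-L|\le h$.
These annuli are overcrowded just below the heights $L/c^2$, where the horocycles of all the pairs $(c,d)$ have their tops.
Those heights need a separate argument.

\subsection{The cusp}
Let $T_0$ be a large constant depending on $\alpha_0$. Put $T_1=\max(T_0,Le^\lambda)$ and $T_2=\sqrt k/\log k$.

\begin{lemma}\label{lem-cusp}
The form $P_{k,m}$ is nonzero. For $T_1\le T\le T_2$ it has $O(k/T)$ zeros in $\cF$ with $y\ge T$, including the cusp.
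For $I=[\log T_1,\infty)$ we have $N(I)=\frac k\pi\int_I\omega\,ds+O(\sqrt k\log k)$.
\end{lemma}

\begin{proof}
Let $t\ge T_1$ and $w=(1,0)$, so that $u_w\ge\log(t/L)\ge\lambda$.
Since $Q_{(0,1)}=1/t$, we have $g_{(0,1)}\ge g_w+1$ if $T_0$ is large.
Any other $v\ne w,w^*$ has $Q_v\ge Q_w+1/t$.
By convexity, $g_v-g_w\gg\min(1,\log(t/L))\,t^{-2}$.
Thus $w$ is dominant and $\omega\le1/t$.

If $t\le T_2$, then $k(g_v-g_w)\gg\min(\log^2k,1/\lambda)\gg\log^2k$.
By \eqref{eq-tail} and \eqref{eq-phase}, the sum of the terms other than $f_w,f_{w^*}$, and its derivative, are then $O(k^{-10}|f_w|)$.
For $x_0=0$ this means that $f$ does not vanish, and here $\omega=0$.
For $x_0=\frac12$ it means that $f=2\Re(f_w(1+E))$ with $E,E'\ll k^{-8}$.
Here $k\omega\gg k\lambda/t\gg1$, so the argument of $f_w(1+E)$ has a nonvanishing derivative, of modulus $k\omega+O(k^{-8})$.
In both cases the number of zeros with $T_1\le t\le T_2$ is $\frac k\pi\int\omega\,ds+O(1)$.

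For $T_1\le T\le T_2$ we have seen that $|P_{k,m}(iT)|\gg|\sigma_w(iT)|\ge(eT)^{-k}$.
On $y=T/2$ the triangle inequality gives $|P_{k,m}|\ll e^{-kLT/4}+T(T/2)^{-k}\ll e^{O(k)}T^{-k}$.
Apply the Poisson--Jensen formula in the variable $q=e^{2\pi iz}$, on the disc $|q|\le e^{-\pi T}$ and at the point $e^{-2\pi T}$.
Each zero with $|q|\le e^{-2\pi T}$ contributes at least $\pi T-\log3$, so there are $O(k/T)$ of them.
The case $T=T_2$ and the bound $\omega\le1/t$ complete the proof.
\end{proof}

\subsection{Lattice points}
Let $\nu(t,h)$ be the number of pairs $v$ with $c\ge1$ and $|Q_v-L|\le h$.
The next two lemmas do not use the upper bound on $m$.
Part (a) below is the argument of Bambah and Chowla \cite{BC}.

\begin{lemma}\label{lem-lattice}
Let $L$ be large, $0<h\le L/2$, and $C=\sqrt{L/t}$.
\begin{enumerate}
\item[(a)] For $\frac12\le t\le L$ and any fixed $\theta>\frac12$ we have $L\delta\ll C^\theta$.
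\item[(b)] For $\frac12\le t\le2L$ we have
\[
\nu(t,h)\ll C+h+\frac{h\sqrt t}{\sqrt{|L-c^2t|+h}}.
\]
The last term occurs only if there is an integer $c\ge1$ with $|c-C|<\frac12$ and $c^2t\le L+h$.
\item[(c)] $\int_0^\infty\nu(t,h)\,dt/t\le L^{o(1)}(h+\sqrt{h/L})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $c=\lfloor C\rfloor$, so that $\beta=\sqrt{t(L-c^2t)}\ll t\sqrt C$.
By inclusion and exclusion there is $d$ coprime to $c$ with $|b-\beta|\ll c^{o(1)}$.
Now use $Q_v-L=(b^2-\beta^2)/t$.

(b) Each $c$ with $c^2t\le L+h$ gives $O(1+h\sqrt t/\sqrt{|L-c^2t|+h})$ values of $d$.
The sum of $|C^2-c^2|^{-1/2}$ over $c\le2C$ with $|c-C|\ge\frac12$ is $O(1)$.

(c) If $j=2|bc|\ne0$, then $Q_v=j\cosh(s-s_v)$ for some $s_v$.
So $v$ contributes $O(h/\sqrt{L(|L-j|+h)})$, and only if $j\le L+h$.
Each integer $j$ arises from $j^{o(1)}$ pairs.
The single pair with $b=0$ contributes $O(h/L)$.
\end{proof}

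\begin{lemma}\label{lem-var}
Let $X=4\pi M/k$ be large, $\frac12\le T\le X/\log^5X$, $C=\sqrt{X/T}$ and $2\le h\ll C$.
Choose an integer $m\in(M,2M]$ and a real $t\in[T,2T]$ uniformly at random.
Then, with an absolute constant $K_4$,
\[
\PP(\nu(t,h)=0)\ll h^{-1}\log^6X,\qquad\EE\big[(\nu(t,h)-K_4h)_+^2\big]\ll h\log^6X.
\]
\end{lemma}

\begin{proof}
Consecutive values of $L$ differ by $4\pi/k<1$.
By monotonicity in $h$, it is enough to treat a real $L$ uniform in $[X,2X]$, with $h\pm1$ in place of $h$.

Put $B=\sqrt{XT}$ and $h_1=B\log^2X$. Lemma~\ref{lem-lattice}(b) gives $\nu(t,h_1)\ll h_1$.
For each $c\le C/2$, the condition $|Q_v-L|\le h_1$ holds for $d$ in an interval of length $\gg h_1/C$.
Sieving for coprimality costs $O(C\log X)$ in total, so $\nu(t,h_1)\asymp h_1$.
It therefore suffices to show that
\[
Z=\nu(t,h)-\frac h{h_1}\nu(t,h_1)
\]
has mean square $O(h\log^6X)$.

We have $Z=\sum\psi(Q_v-L)$, summed over coprime pairs with $1\le c\le2C$ and $|b|\le3B$.
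Here $\psi$ has integral zero and $\widehat\psi(\xi)\ll h\min(h_1|\xi|,1,1/(h|\xi|))$.
By Plancherel's theorem,
\[
\int_X^{2X}Z^2\,dL\le\int_{-\infty}^\infty|\widehat\psi(\xi)|^2|S(\xi,t)|^2\,d\xi,\qquad S(\xi,t)=\sum e^{2\pi i\xi Q_v}.
\]
Use M\"obius inversion and separate the two parities of the first entry.
This writes $S$ as a sum over $j\le2C$ of $O(1)$ products $\theta_1(j^2\xi t)\,\theta_2(j^2\xi/t)$.
Here $\theta_1(a)$ and $\theta_2(a)$ are sums of $e^{2\pi ial^2}$ over sets of $l\in\frac12\ZZ$ with $|l|\ll C/j$ and $|l|\ll B/j$ respectively.

For distinct real $\lambda_l$, with gaps $\delta_l$ to the nearest neighbour, Montgomery and Vaughan \cite{MV} give $\int_J|\sum e^{2\pi ia\lambda_l}|^2da\ll\sum(|J|+\delta_l^{-1})$.
Take $\xi t$ and $\xi/t$ as new variables.
The mean of $|\theta_1\theta_2|^2$ over $\Xi\le|\xi|\le2\Xi$ and $T\le t\le2T$ is then
\[
\ll\frac1{j^2}\Big(C+\frac{\log X}{\Xi T}\Big)\Big(B+\frac{T\log X}\Xi\Big).
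\]
By Minkowski's inequality, the mean of $|S|^2$ is $\ll(X+B/\Xi+\Xi^{-2})\log^4X$.
Summing over dyadic $\Xi$, and using $hB\ll X$, we get
\[
\EE Z^2\ll\frac{h^2\log^4X}X\Big(\frac Xh+B\log X+h_1\Big)\ll h\log^6X.\qedhere
\]
\end{proof}

\subsection{The tops of the horocycles}
For $1\le c\le(\lambda L)^{1/3}$, let $Z_c$ be the set of $s$ with
\[
-\frac{c\log k}L<\log\frac L{c^2t}<\frac\lambda{c^2}.
\]
To $Z_1$ we add the range $L\le t<Le^\lambda$. If $\lambda L<1$ there are no such sets.

\begin{lemma}\label{lem-top}
Both $N(Z_c)$ and $k\int_{Z_c}\omega\,ds$ are $O(c^{-1}\sqrt k\log^2k)$.
\end{lemma}

\begin{proof}
For $t\le L$ in $Z_c$ we have $\omega\ll\delta\ll c/L$, by Lemma~\ref{lem-lattice}(a).
For $t\ge L$ the pair $(1,0)$ is dominant, and $\omega\le1/t$.
As $c/L\le\lambda/c^2$, the bound for the integral follows.

To bound $N(Z_c)$ we find nearby points where $|F|\gg1$.
Put $Y=L/c^2\ge c/\lambda$ and $x_1=x_0+1/(4c)$.
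Take $v=(c,d)$ with $d\equiv1\pmod c$ such that $\beta=cx_1+d$ lies in $[\lambda Y/c,\,2\sqrt\lambda\,Y]$.
Let $y\sim Y$ be the larger root of $\beta^2+c^2y^2=Ly$, and let $J=[x_1,x_1+\sqrt\lambda/c]$.
On $J+iy$ we have $Q_v-L\ll\lambda$, so that $u_v\ll k^{-1/2}$ and $|F_v|\asymp1$. We claim that
\begin{equation}\label{eq-test}
\sum_{w\ne v}\int_J\frac{F_w}{F_v}(x+iy)\,dx\ll\frac{\lambda\log^2k}c=o(|J|).
\end{equation}
This implies that $|F|\gg1$ somewhere on $J+iy$.

Let $w=(c',d')$ and $b'=c'x+d'$.
By \eqref{eq-tail}, the terms with $|u_w|>\log k/\sqrt k$ are negligible at each point.
This disposes of $c'=0$, and also of $c'>c$, for which $u_w\gg1/c$.
For a fixed $1\le c'<c$ the intervals $c'J+d'$ are disjoint.
The real $b'$ with $|c'^2y+b'^2/y-L|\le2\lambda\log k$ have measure $O(\lambda\log k/\sqrt{c^2-c'^2})$.
So these terms contribute
\[
\ll\sum_{c'<c}\frac{\lambda\log k}{c'\sqrt{c^2-c'^2}}\ll\frac{\lambda\log^2k}c.
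\]

Now let $c'=c$, and write $b=cx+d$ for the rest of this proof.
We keep only those $w$ with $|u_w|\le\log k/\sqrt k$ somewhere on $J+iy$, so that $Q_w\asymp L$ throughout.
By \eqref{eq-logder}, the logarithmic derivative of $F_w/F_v$ in $x$ is
\[
\varphi=\frac{ik}{2y}\Big[\Big(\frac L{Q_w}-\frac L{Q_v}\Big)\kappa_w+\Big(1-\frac L{Q_v}\Big)(\kappa_v-\kappa_w)\Big].
\]
The first term in the bracket has modulus $\asymp|b'^2-b^2|/(LY)$. The second is $O(\lambda|b'-b|/(cLY))$.
The choice of $x_1$ puts $b'+b$ within $O(\sqrt\lambda)$ of $\frac12+\ZZ$.
So the first term prevails, and with $j=d'-d$ we have $|\varphi|\asymp k|j||j+2\beta|/(LY^2)$.
As $1/\varphi$ is a rational function of bounded degree, its variation on $J$ is $O(\sup|1/\varphi|)$.
Since $F_w/F_v\ll1$, one integration by parts bounds the contribution of these terms by
\[
\frac{LY^2}k\sum_{j\ne0}\frac1{|j||j+2\beta|}\ll\frac{LY^2\log k}{k\beta}\ll\frac{\lambda\log k}c.
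\]
This proves \eqref{eq-test}.

The points just found are within hyperbolic distance $O(c/L)$ of the line.
As $\beta$ moves in steps of $c$, the quantity $\log(Y/y)\sim\beta^2/(cY)^2$ moves from $O(\lambda^2/c^4+c/L)$ to beyond $\lambda/c^2$, in steps of size $O(c/L)$.
Hence $Z_c$ is covered by discs centred at such points, as follows.
There are $O(\lambda L/c^3)$ discs of radius $\asymp c\log k/L$.
If $\lambda/c^4\ge c\log k/L$, there is one more disc, of radius $\asymp\lambda/c^4$.
By Lemma~\ref{lem-jensen},
\[
N(Z_c)\ll\frac{\lambda L}{c^3}\cdot\frac{kc^2\log^2k}{L^2}+\frac{k\lambda}{c^4Y}\ll\frac{\sqrt k\log^2k}c.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
\begin{proof}
We must show that $N_\cS-\frac k\pi\int_\cS\omega\,ds\ll k^{1-\eta}/L$.
By Lemmas~\ref{lem-cusp} and~\ref{lem-top}, the range $t\ge T_1$ and the sets $Z_c$ contribute $O(\sqrt k\log^3k)$. This is acceptable, since $\sqrt k=\lambda k/L$.

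By Lemma~\ref{lem-lattice}(a) we can choose $K_0$ with $\delta\le K_0$ for $\frac12\le t\le T_1$.
Then $K_0$ is admissible throughout this range, because $n(s,KK_0)\ll L$.
We move up from the bottom of $\cS$.
At a point of some $Z_c$ we skip to the top of $Z_c$.
At any other point $s_0$ we take the interval $[s_0,s_0+r')$ of Proposition~\ref{prop-local}.
We stop at height $T_1$ or at the top of $\cS$.
The intervals are disjoint, so $\sum r\ll\log k$.

If $L\le k^{1/(28(A+1))}$, the total error from Proposition~\ref{prop-local} is $O(\sqrt kL\log^2k+L^Ak^{13/14}\log k)$, and we are done.
Assume from now on that $L$ is larger, so that $T_1=Le^\lambda$.

\smallskip
\emph{The size of $r$.}
Consider a left endpoint $s_0$, with $t=e^{s_0}$ and $C=\sqrt{L/t}$.
If $t>L$, then $\lambda L<1$ and $L\delta\ll1$.
So the bound of Lemma~\ref{lem-lattice}(a) holds at every $s_0$.
We claim that
\begin{equation}\label{eq-nu}
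\nu(t,h)\ll C\log^2k+\frac h{\lambda\log^2k}\qquad(h\ll C).
\end{equation}
Only the last term of Lemma~\ref{lem-lattice}(b) needs attention.
If $c^3>\lambda L$, then $t\ll C/\lambda$. The term is then at most $\sqrt{ht}\ll\sqrt{hC/\lambda}$, which is enough.
If $c^3\le\lambda L$, then $s_0\notin Z_c$.
So either $c^2t>L+h$ and the term is absent, or $L-c^2t\gg\lambda t$ and it is $O(h/\sqrt\lambda)$.
This proves \eqref{eq-nu}.

Note that $r\sqrt k/\log k=rL/(\lambda\log k)$.
By \eqref{eq-nu}, the least power of two with $rL\ge\max(L\delta,\lambda C\log^4k)$ is admissible.
Hence the least admissible $r$ satisfies
\begin{equation}\label{eq-r}
rL\ll C,\qquad rL\ll L^{1/4+o(1)}+\lambda\sqrt L\log^4k.
\end{equation}
For type I we have $r<2\delta\le L^{-3/4+o(1)}$.
So the second terms in Proposition~\ref{prop-local} add up to at most $kL^{-9/8+o(1)}$, which is acceptable.
It remains to bound $\sqrt k\log k\sum rn$.

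For $s\in[s_0,s_0+r')$ we have $n\le n(s,(K+1)r)$.
Let $E_r$ be the union of the intervals with a given $r$. Then
\begin{equation}\label{eq-charge}
\sum rn\ll\sum_r\int_{E_r}\nu\big(t,2(K+1)rL\big)\,ds,
\end{equation}
where the sum on the right has $O(\log k)$ terms.

\smallskip
\emph{Part (a).}
By \eqref{eq-r}, \eqref{eq-charge} and Lemma~\ref{lem-lattice}(c), the remaining error is at most
\[
k^{o(1)}\big(\sqrt k\,L^{1/4}+L^{3/2}\big).
\]
This is $O(k^{1-\eta}/L)$ when $L\ll k^{2/5-\varepsilon}$.

\smallskip
\emph{Part (b).}
By part (a) we may assume that $M>k^{4/3}$. Put $X=4\pi M/k$.
Fix $r$ and a dyadic range $T\le t\le2T$, and put $h=rX$ and $h'=4(K+1)h$.
By \eqref{eq-r} we may assume that $h\ll\sqrt{X/T}$.
If $h\le k^{\varepsilon/2}$, the contribution to \eqref{eq-charge} is at most $k^{\varepsilon/2+o(1)}$, by Lemma~\ref{lem-lattice}(c).

Otherwise Lemma~\ref{lem-var} applies.
On an interval of type I we have $\delta\ge r/4$, and so $\nu(t,h/8)=0$.
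On an interval of type II we have $\nu(t,h')\ge h/(2\lambda\log k)\ge2K_4h'$.
Thus $\PP(s\in E_r)\ll h^{-1}\log^6X$.
By the Cauchy--Schwarz inequality,
\[
\EE\big[1_{E_r}\nu(t,h')\big]\ll h\,\PP(s\in E_r)+\big(\PP(s\in E_r)\,h\log^6X\big)^{1/2}\ll\log^6X.
\]
There are $O(\log^2k)$ choices of $r$ and $T$.
So the mean over $m$ of the remaining error is at most $k^{1/2+\varepsilon/2+o(1)}\ll k^{1-\varepsilon/3}/X$.
Markov's inequality finishes the proof.
\end{proof}

\section{The proportions}

\subsection{Sketch of proof}
The proportion $P_\cS$ vanishes exactly when a pair with $bc=0$ is dominant all along $\cS$.
To decide this, put $L=4\pi\alpha$ and define
\[
\ell(Q,Q')=\frac{QQ'\log(Q'/Q)}{Q'-Q}=\Big(\int_0^1Q^{-a}Q'^{\,a-1}\,da\Big)^{-1}.
\]
Let $Q_1<Q_2<\cdots$ be the distinct values of the $Q_v$ at a point.
Since $\log Q+L/Q$ first decreases and then increases, $Q_j$ is dominant exactly when
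\begin{equation}\label{eq-ell}
\ell(Q_{j-1},Q_j)\le L\le\ell(Q_j,Q_{j+1}),
\end{equation}
with no lower bound if $j=1$.

The integral shows that $\ell$ increases in each variable, and that it lies between the harmonic and geometric means.
It also shows that for $Q\le Q'$
\begin{equation}\label{eq-weight}
d\log\ell=a\,d\log Q+(1-a)\,d\log Q',\qquad\tfrac12\le a<1,
\end{equation}
and that $a\le2-1/\log2<\frac23$ if $Q'\le2Q$.

\subsection{Proof of Theorem~\ref{thm-prop}}
\begin{proof}
Locally uniformly in $\alpha$, the function $\omega$ is bounded and $(1,0)$ is dominant for large $t$. So $\omega\ll1/t$.
Continuity follows from Lemma~\ref{lem-ties} and dominated convergence.

(a) The pair $(1,0)$ has $bc\ne0$ on $\cL_\rho$, so $P_\rho>0$.
For $t>\frac{\sqrt3}2$ the three smallest values of $Q_v$ are $\frac1t<t+\frac1{4t}<t+\frac9{4t}$.
Their logarithmic derivatives in $s$ are $-1$, a number in $[\frac12,1)$, and a number at least $-\frac12$.
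By \eqref{eq-weight}, $\ell(Q_1,Q_2)$ decreases from $2/\sqrt3$ to $0$, and $\ell(Q_2,Q_3)$ increases from $\sqrt3\log3$.

Let $L\le\sqrt3\log3$, and let $t_0$ be the least $t\ge\frac{\sqrt3}2$ with $\ell(Q_1,Q_2)\le L$.
Then $\omega=0$ below $t_0$. Above $t_0$ we have $\omega=t|\vartheta'(t)|$, where
\[
\vartheta(t)=\frac{\pi\alpha}{t^2+1/4}+\arctan2t.
\]
So $P_\rho(\alpha)$ is $12/\pi$ times the total variation of $\vartheta$ on $[t_0,\infty)$.
This is the constant computed in \cite[\S3]{K1}.

(b) On $\cL_i$ the pairs with $bc=0$ give the two smallest values, $1/t$ and $t$, and the next value is $t+1/t$.
So $P_i=0$ exactly when $L\le\min_{t\ge1}\ell(t,t+1/t)=\ell(1,2)=2\log2$.

(c) For $x_0=\frac12$ and $\frac12<t<\frac{\sqrt3}2$, the four smallest values are
\[
t+\frac1{4t}<\frac1t<4t<t+\frac9{4t}.
\]
The pairs with $bc=0$ are $(0,1)$ and $(2,-1)$, and they give $Q_2$ and $Q_3$.
The logarithmic derivatives of the four values lie in $[0,\frac12]$, $\{-1\}$, $\{1\}$ and $[-1,0]$ respectively, and $Q_2\le2Q_1$.
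By \eqref{eq-weight}, $\ell(Q_1,Q_2)$ decreases and $\ell(Q_3,Q_4)$ increases.
So $P_\cA=0$ exactly when $\ell(Q_1,Q_2)\le L\le\ell(Q_3,Q_4)$ at $t=\frac12$. This reads
\[
2\log2=\ell(1,2)\le L\le\ell(2,5)=\tfrac{10}3\log\tfrac52.
\]

(d) The range $t\ge L$ contributes $O(1/L)$ to $P_\cS$. For $t\le L$ we use $\omega\ll\delta$.
Lemma~\ref{lem-lattice}(a) then gives the upper bound.
For the mean, fix a dyadic range of $t$ and any $\theta>0$.
Since $L\delta\ll C$, Lemma~\ref{lem-var} gives
\[
\EE[L\delta]\ll X^\theta+\sum_{\substack{h\text{ dyadic}\\X^\theta\le h\ll C}}h\,\PP(\nu(t,h)=0)\ll X^\theta.
\]
So the mean of $P_\cS$ is at most $X^{-1+o(1)}$.

For the lower bound, fix a compact subinterval of $\cS$ and $\theta>0$.
For large $L$, a dominant pair there has $Q_v\sim L$, and hence $bc\ne0$.
If $\omega\le L^{-1-\theta}$, then $|Q_v-L|\ll L^{1-\theta}/|bc|$.
For the pairs with $|bc|>L/10$ this happens on a set of measure $o(1)$, by Lemma~\ref{lem-lattice}(c).
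A pair with $|bc|\le L/10$ has $|dQ_v/ds|=\sqrt{Q_v^2-4b^2c^2}\gg L$, so it accounts for measure $O(L^{-\theta}/|bc|)$.
These measures add up to $O(L^{-\theta}\log^2L)$.
Hence $P_\cS\gg L^{-1-\theta}$.
\end{proof}

\section{Zeros beyond \texorpdfstring{$m=k^{3/2}$}{the exponent 3/2}}

\subsection{Sketch of proof}
Following Ghosh and Sarnak \cite{GS}, we get real zeros from sign changes of the Fourier coefficients of small index.
We detect these by comparing short sums of the coefficients with short sums of their absolute values, as in \cite{MR}.
We work where each coefficient is a sum of only $k^\eta$ oscillating terms, so that the necessary moments can be computed.

\subsection{Proof of Theorem~\ref{thm-sharp}}
\begin{proof}
Put $n_0=(k-1)^2/(16\pi^2m)$, so that $k^\varepsilon\ll n_0\le k^{1/2-\varepsilon}$.
Put $C=\lfloor k^\eta\rfloor$, where $\eta$ is small in terms of $\varepsilon$.
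In this proof $x=n/n_0$.
Write the $n$th Fourier coefficient of $P_{k,m}$ as
\[
i^k\sqrt{\frac{8\pi}{k-1}}\Big(\frac nm\Big)^{(k-1)/2}a(n).
\]
Petersson's formula gives
\[
a(n)=\sqrt{\frac{\pi(k-1)}2}\sum_{c\ge1}\frac{S(m,n;c)}cJ_{k-1}\Big(\frac{(k-1)\sqrt x}c\Big)\qquad(n\ne m),
\]
where $S(m,n;c)$ is the Kloosterman sum. Trivially $a(n)\ll\sqrt k\,mn$ for all $n$.

Suppose that $n\ll k^{1/2-\varepsilon/2}$ is even and $|a(n)|\ge1/k$.
At height $y=(k-1)/(4\pi n)$, the weight $l^{(k-1)/2}e^{-2\pi ly}$ equals its value at $l=n$ times $\exp(-\frac{k-1}2(\frac ln-1-\log\frac ln))$.
So the $n$th term exceeds the sum of all the others, and $i^kP_{k,m}(x_0+iy)$ has the sign of $a(n)$ for both values of $x_0$.
It is therefore enough to find $\gg Cn_0/\log^9C$ sign changes among such $a(n)$.

Let $C+\frac14\le\sqrt x\le C+\frac34$. We use two standard facts \cite[\S\S10.14, 10.19, 10.20]{DLMF}:
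\begin{align*}
|J_\mu(\mu u)|&\le\Big(\frac{ue^{\sqrt{1-u^2}}}{1+\sqrt{1-u^2}}\Big)^\mu&&(0<u<1),\\
J_\mu(\mu u)&=\sqrt{\frac2{\pi\mu}}\,\frac{\cos\phi+O(\mu^{-1}(1-1/u)^{-3/2})}{(u^2-1)^{1/4}}&&(u>1),
\end{align*}
where $\phi=\mu(\sqrt{u^2-1}-\arccos\frac1u)-\frac\pi4$. They give
\begin{equation}\label{eq-an}
a(n)=\sum_{c\le C}\frac{S(m,n;c)\cos\phi_c(n)}{\sqrt c\,(x-c^2)^{1/4}}+O(k^{-1/2}),
\qquad\phi_c'(n)=\frac{k-1}{2n_0}\frac{\sqrt{x-c^2}}{cx}.
\end{equation}

\smallskip
\emph{Oscillation.}
Let $\Theta$ be either $\sum e_c\phi_c(n)$, with integers $e_c$ such that $1\le\sum|e_c|\le4$, or $\phi_c(n+h)\pm\phi_{c'}(n)$ with $1\le h\le C$.
We claim that
\begin{equation}\label{eq-osc}
\sum_ne^{i\Theta(n)}\ll n_0C^{-50}
\end{equation}
when $n$ runs over any arithmetic progression in our range with difference at most $2C^4$.

Choose $j$ with $n_0^{-3/2}\le kn_0^{-j}\le n_0^{-1/2}$. Then $3\le j\ll1$.
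In the first case
\[
\Theta^{(j)}=(k-1)n_0^{-j}\sum_ce_cR_c(x)\sqrt{x-c^2},
\]
where the $R_c$ are nonzero rational functions.
The square roots are linearly independent over $\mathbb Q(x)$.
So the product of this sum over all choices of their signs becomes, after clearing denominators of size $C^{O(1)}$, a nonzero integer polynomial of bounded degree.
This polynomial has modulus at least $C^{-O(1)}$ when $x$ is at distance at least $C^{-60}$ from its roots.
Each factor of the product is at most $C^{O(1)}$.
Hence, outside $O(1)$ intervals containing $O(n_0C^{-60})$ integers,
\[
C^{-O(1)}kn_0^{-j}\le|\Theta^{(j)}|\le C^{O(1)}kn_0^{-j}.
\]
In the second case the shift by $h$ does not affect these bounds, unless $\Theta=\phi_c(n+h)-\phi_c(n)$.
For that phase they hold for $\Theta^{(j-1)}$, by the mean value theorem.

Van der Corput's estimate \cite[Theorem 5.13]{Ti} states that if $\Lambda\le|\Theta^{(l)}|\le B\Lambda$ on an interval of length $N\ge1$, with $l\ge2$ and $J=2^{l-1}$, then
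\[
\sum e^{i\Theta(n)}\ll B^{2/J}N\Lambda^{1/(2J-2)}+N^{1-2/J}\Lambda^{-1/(2J-2)}.
\]
In our situation this is $C^{O(1)}n_0^{1-\eta_1}$, where $\eta_1>0$ and the exponent $O(1)$ depend only on $\varepsilon$.
So \eqref{eq-osc} holds if $\eta$ is small.

\smallskip
\emph{Moments.}
Let $\EE$ be the mean over the $\asymp Cn_0$ even $n$ with $C+\frac13\le\sqrt x\le C+\frac23$. Put
\[
W(n)=\sum_p\frac{S(m,n;p)}{\sqrt p}\cos\phi_p(n),
\]
summed over the $\gg C/\log C$ primes $C/2<p\le C$ that do not divide $m$.
To compute moments, we expand, split $n$ into residue classes, and use \eqref{eq-osc} with partial summation.
Only the terms whose phases cancel identically survive.
The mean of $S(m,n;c)^2$ over $n$ modulo $c$ is Euler's function $\varphi(c)$, and $|S(m,n;p)|\le2\sqrt p$ by Weil's bound. Hence
\begin{gather*}
\EE\,a(n)^2\ll\sum_{c\le C}\frac1{\sqrt{(C+1/4)^2-c^2}}\ll1,\qquad\EE\,W^4\ll C^2,\qquad\EE\,aW\gg\frac{\sqrt C}{\log C},\\
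\EE\,a(n)a(n+h)\ll1/C\qquad(1\le h\le C).
\end{gather*}
H\"older's inequality $\EE\,aW\le(\EE|a|)^{1/2}(\EE a^2)^{1/4}(\EE W^4)^{1/4}$ now gives $\EE|a|\gg\log^{-2}C$.

Let $H=\lfloor\log^5C\rfloor$ and
\[
D(n)=\sum_{l=1}^H|a(n+2l)|-\Big|\sum_{l=1}^Ha(n+2l)\Big|.
\]
The second sum has mean square $O(H)$.
So $\EE D\gg H/\log^2C$, while $\EE D^2\ll H^2$.
Therefore $D(n)\gg H/\log^2C$ for a proportion $\gg\log^{-4}C$ of the $n$.
For such $n$, the block $a(n+2),\dots,a(n+2H)$ contains terms of both signs of size $\gg\log^{-2}C$.
We can select $\gg Cn_0/\log^9C$ disjoint blocks of this kind.
This proves the theorem with $\eta/2$ in place of $\eta$.
\end{proof}

\section{Non-real zeros}

\subsection{Sketch of proof}
Away from $\mathcal G_\alpha$ a single term determines the size of $P_{k,m}$.
This identifies the limit of $k^{-1}\log|P_{k,m}|$, whose Laplacian gives the limit of the zeros.
Lemma~\ref{lem-cusp} prevents zeros from escaping to the cusp.

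\subsection{Proof of Theorem~\ref{thm-all}}
\begin{proof}
Put $L=4\pi\alpha$ and
\[
V_v=-\tfrac12\big(\log y+\log Q_v+L/Q_v\big),\qquad V=\max_vV_v.
\]
The $V_v$ are harmonic. They are distinct, because the rational functions $\partial V_v/\partial z$ have different sets of poles.
On a compact set only finitely many of them attain the maximum.

By \eqref{eq-tail}, $P_{k,m}=\sigma_v(1+o(1))$ uniformly on any compact set where $v$ is the only dominant pair.
So such a set is eventually free of zeros, and $k^{-1}\log|P_{k,m}|\to V$ almost everywhere.
These functions are subharmonic and locally uniformly bounded above.
Any such sequence either tends to $-\infty$ locally uniformly or has a subsequence that converges in $L^1_{\mathrm{loc}}$ \cite[Theorem 4.1.9]{Ho}.
Hence the convergence to $V$ holds in $L^1_{\mathrm{loc}}$.

It follows that $12/k$ times the counting measure of the zeros tends to $\frac6\pi\nabla^2V$.
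This measure has no atoms, since $V$ is locally Lipschitz.
On an arc between the regions of $v$ and $w$ it equals $\frac6\pi|\nabla(V_v-V_w)|\,|dz|$.
By \eqref{eq-logder} this is \eqref{def-mu}.
By Lemma~\ref{lem-cusp}, the proportion of zeros above height $T$ is $O(1/T)$.
So the valence formula shows that $\mu_\alpha$ has mass $1$ on the quotient.

Suppose that $V$ is harmonic on a connected open set, and that $v$ is dominant at one of its points.
Then $V=V_v$ on the whole set, by the maximum principle.
Thus $V$ is not harmonic near any point of $\mathcal G_\alpha$, and the support of $\mu_\alpha$ is all of $\mathcal G_\alpha$.

Taking $w=v^*$ in \eqref{def-mu} gives $\mu_\alpha(\cS)=P_\cS(\alpha)$.
By Theorem~\ref{thm-prop}, the limiting proportion of non-real zeros is therefore $2\mu_\alpha(\cF^+)$, where $\cF^+=\{z\in\HH:0<x<\frac12,\ |z|>1\}$.
The pair $(1,0)$ is dominant high in $\cF^+$.
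So this proportion vanishes exactly when $(1,0)$ is dominant in all of $\cF^+$.
The three smallest values there are $1/y<|z|^2/y<|z-1|^2/y$, and by \eqref{eq-ell} the condition is
\[
\ell\Big(\frac1y,\frac{|z|^2}y\Big)\le L\le\ell\Big(\frac{|z|^2}y,\frac{|z-1|^2}y\Big)\qquad(z\in\cF^+).
\]
Letting $z\to\rho$ forces $L=2/\sqrt3$, that is, $\alpha=\frac1{2\pi\sqrt3}$.

Conversely, let $L=2/\sqrt3$.
The left side is at most the geometric mean $|z|/y\le2/\sqrt3$.
The right side is at least the harmonic mean $2/h(z)$, where $h(z)=y/|z|^2+y/|z-1|^2$.
The function $h$ is harmonic and tends to $0$ at infinity.
On $\cL_i$ it is at most $\frac32$.
On $\cL_\rho$ it equals $2t/(t^2+\frac14)$, and on $\cA$ it equals $\sin\theta+\frac12\cot\frac\theta2$.
Both of these decrease from the value $\sqrt3$ at $\rho$.
So $h\le\sqrt3$ in $\cF^+$, and the condition holds.
\end{proof}

\end{document}
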